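\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Wegner estimates for sign-changing potentials]{Spectral averaging and Wegner estimates for sign-changing single-site potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wegner estimate, valid at all energies and linear in the volume, for alloy-type Schr\"odinger operators on $\R^d$ whose single-site potential changes sign. We assume that the potential has one sign outside a bounded set and is bounded away from zero on a shell around that set. Inside, it is an arbitrary bounded function. This includes all continuous radial profiles with finitely many sign changes. In every dimension, the integrated density of states is then H\"older continuous if the law of the coupling constants is H\"older continuous, and continuous if that law has no atoms. The main result is deterministic: the spectral averaging inequality for non-negative perturbations remains true for these potentials, uniformly in the background, after inserting a weight that vanishes at a bounded number of values of the coupling constant.\\
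MSC classification codes: primary 82B44, secondary 47B80, 35J10, 47B50.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The framework}
An alloy-type Schr\"odinger operator on $L^2(\R^d)$, $d\geq1$, is a random operator
\begin{equation}\label{model}
H_\omega=-\Delta+V_0+\sum_{j\in\Z^d}\omega_j\,u(\cdot-j).
\end{equation}
The background $V_0$ and the single-site potential $u$ are real valued, and we always assume
\[
V_0\in L^\infty(\R^d),\qquad \sum_{j\in\Z^d}|u(\cdot-j)|\in L^\infty(\R^d).
\]
The coupling constants $\omega_j$ are independent, with a common compactly supported law $\nu$, and we set
\[
s(\varepsilon):=\sup_{a\in\R}\nu([a,a+\varepsilon]).
\]
Let $H_{\omega,L}$ be the Dirichlet restriction of $H_\omega$ to $\Lambda_L=(-L/2,L/2)^d$. If $V_0$ is $\Z^d$-periodic, the integrated density of states is the non-decreasing right-continuous function $N$ given at its points of continuity by
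\begin{equation}\label{ids}
N(E)=\lim_{L\to\infty}L^{-d}\,\mathbb E\,\tr\one_{(-\infty,E]}(H_{\omega,L}).
\end{equation}
A Wegner estimate \cite{We} is an upper bound on the expected number of eigenvalues of $H_{\omega,L}$ in a short interval. It is one of the inputs of multiscale analysis, and it gives a modulus of continuity for $N$ when it is linear in the volume. We refer to \cite{Ve3} for these facts.

For potentials of one sign the optimal result is due to Combes, Hislop and Klopp.

\begin{thm}[\cite{CHK}]
Let $V_0$ be periodic, and let $u\geq0$ be compactly supported and bounded below by a positive constant on some ball. Then $N(E+\varepsilon)-N(E)\leq Cs(\varepsilon)$ for small $\varepsilon>0$, locally uniformly in $E$.
\end{thm}

The sign of $u$ enters through spectral averaging \cite{KS,CH}. If $H$ is self-adjoint, $u\geq0$, and $f$ is supported in $\{u\geq c\}$ for some $c>0$, then
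\begin{equation}\label{classical}
\int_\R\im\langle f,(H+tu-z)^{-1}f\rangle\,dt\leq \frac\pi c\,\|f\|^2,\qquad \im z>0 .
\end{equation}
Scalar products are linear in the second variable. When $u$ changes sign, eigenvalues are no longer monotone in $t$, and \eqref{classical} is false. Obtaining a Wegner estimate at all energies in this situation is a long-standing problem. The known results in arbitrary dimension are mainly of two kinds.

The first kind restricts the energy. Klopp \cite{Kl} and Hislop--Klopp \cite{HK} treat general sign-changing potentials below the spectrum of $-\Delta+V_0$, and \cite{HK} also treats spectral gaps of this operator at weak disorder. At such energies a simultaneous dilation of all the coupling constants restores monotonicity.

The second kind restricts the potential. Veseli\'c \cite{Ve1,Ve2}, Kostrykin--Veseli\'c \cite{KV} and Leonhardt--Peyerimhoff--Tautenhahn--Veseli\'c \cite{LPTV} reach all energies for generalised step functions $u=\sum_k\alpha_kw(\cdot-k)$ with $w\geq0$. They use linear combinations of translates of $u$ that are non-negative on the box.

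In both cases $\nu$ must have a density with some regularity. In dimension one, Damanik, Sims and Stolz \cite{DSS} use transfer matrices to obtain H\"older continuity of $N$ away from a discrete set of energies, with no sign condition. For arbitrary bounded potentials in dimension $d\leq3$, Bourgain and Klein \cite{BK} prove log-H\"older continuity.

These results leave open a basic case: a smooth radial potential in dimension $d\geq2$, supported in the unit cell, with an attractive core and a repulsive rim of comparable strength. No nonzero combination of its translates has a sign. To our knowledge, no H\"older estimate inside the spectrum of $-\Delta+V_0$ was known for it, even for smooth $\nu$.

\subsection{Definition of shielded potentials and the main result}
We shall show that it is enough for the outermost part of $u$ to have a sign.

\begin{definition}\label{def}
A function $u\in L^\infty(\R^d,\R)$ is \emph{shielded} if there are non-empty bounded open sets $O,D$ with $\overline O\subset D$, and a constant $c>0$, such that, after replacing $u$ by $-u$ if necessary,
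\begin{equation}\label{shield}
u\geq c\quad\text{a.e. in }D\setminus O,\qquad u\geq0\quad\text{a.e. in }\R^d\setminus D .
\end{equation}
\end{definition}

Nothing is assumed in $O$. The shell $D\setminus O$ may be arbitrarily thin, and $c$ may be arbitrarily small compared with $\|u\|_\infty$. We write $\Delta_\Omega$ for the Dirichlet Laplacian of an open set $\Omega\subseteq\R^d$. Functions defined on a subset are extended by zero.

\begin{theorem}\label{main}
Let $u$ be shielded and let $K,T\geq1$. There exist an integer $m\geq1$ and a constant $C$ with the following property. Let $\Omega\supset\overline D$ be open, let $W\in L^\infty(\Omega,\R)$ satisfy $|W|\leq K$ a.e. in $D$, and set
\[
H_t:=-\Delta_\Omega+W+tu .
\]
For every $z\in\C$ with $|\re z|\leq K$ and $\im z>0$, and every $f\in L^2(O)$, there are $t_1,\dots,t_m\in\R$ such that
\begin{equation}\label{weighted}
\int_{-T}^T\Big(\prod_{i=1}^m|t-t_i|\Big)\,\im\langle f,(H_t-z)^{-1}f\rangle\,dt\leq C\|f\|^2 .
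\end{equation}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The points $t_i$ depend on $\Omega,W,z$ and $f$, but $m$ and $C$ do not. In particular the constants are independent of the volume and of the potential outside $D$.
\item The weight cannot be removed, see Proposition \ref{examples}(5). It accounts for the couplings at which an eigenvalue has zero velocity.
\item One step of the proof uses compactness, so we obtain no explicit value of $m$.
\end{enumerate}
\end{remark}

\subsection{Consequences}
Theorem \ref{main} averages over a single coupling constant. For this reason it applies to an arbitrary law $\nu$.

\begin{theorem}\label{wegner}
Let $u$ in \eqref{model} be shielded and let $E_0>0$. There exist $m\geq1$, $C$ and $L_0$ such that for all $L\geq L_0$, $|E|\leq E_0$ and $0<\varepsilon\leq\delta\leq1$,
\begin{equation}\label{W}
\mathbb E\,\tr\one_{[E-\varepsilon,E+\varepsilon]}(H_{\omega,L})\leq C\big(s(\delta)+\delta^{-m}s(\varepsilon)\big)L^d .
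\end{equation}
In particular, if $s(\varepsilon)=O(\varepsilon^\beta)$ for some $\beta>0$, then
\begin{equation}\label{WH}
\mathbb E\,\tr\one_{[E-\varepsilon,E+\varepsilon]}(H_{\omega,L})\leq C'\varepsilon^\alpha L^d,\qquad \alpha=\frac{\beta^2}{\beta+m}.
\end{equation}
\end{theorem}

There is no covering condition on the supports, no condition on $\int u$ and no smallness condition on the disorder. The background $V_0$ need not be periodic. When it is, we get the following.

\begin{theorem}\label{holder}
Let $u$ be shielded and let $V_0$ be $\Z^d$-periodic. If $\nu$ has no atoms, then $N$ is continuous on $\R$. If $s(\varepsilon)=O(\varepsilon^\beta)$ for some $\beta>0$, then $N$ is H\"older continuous on every compact interval, with an exponent that may depend on the interval.
\end{theorem}

\begin{example}
Both theorems apply to every nonzero continuous, compactly supported radial potential with finitely many sign changes. They also apply to the Morse potentials $u(x)=e^{-2a(|x|-r)}-2e^{-a(|x|-r)}$, $a,r>0$.
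\end{example}

\begin{remark}
We do not solve the problem for all sign-changing potentials. A potential that exposes both signs to the outside, such as a dipole, is not shielded, and our proof does not apply to it. We also do not obtain the optimal modulus $s(\varepsilon)$ of \cite{CHK}.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{main}}
As in \cite{KS,CH}, we move the integral in $t$ into the lower half-plane. If $u\geq0$, the operator $H_t$ is dissipative there and the resolvent has no poles. If $u$ changes sign there are poles, and the points $t_i$ account for their real parts. We have to bound their number uniformly in the exterior of $D$, although infinitely many channels connect $D$ to that exterior. Three facts allow this.
\begin{itemize}
\item On solutions of the equation, the form $\langle\varphi,u\varphi\rangle$ is positive up to a term of fixed finite rank (Proposition \ref{garding}). After adding an absorbing term of that rank, the problem reduces to a bounded holomorphic determinant.
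\item This determinant is not small everywhere. At large imaginary coupling the shell decouples the interior from the exterior faster than any power, while the interior resolvent grows only polynomially (Proposition \ref{nondeg}).
\item The determinant has bounded argument on the real axis, which prevents its zeros from accumulating there (Proposition \ref{argument}).
\end{itemize}
For non-monotone lattice models, where the perturbation has finite rank from the outset, lower bounds for analytic determinants were used by Bourgain \cite{B} and by Elgart, Shamis and Sodin \cite{ESS}. The weight in \eqref{weighted} is analogous to a definitizing polynomial in the Krein--Langer theory \cite{La}.

Section \ref{secex} contains examples. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{wegner} and \ref{holder} in Section \ref{seccons}. The last two sections contain two auxiliary results, on operator pencils and on holomorphic functions, whose proofs are independent of the rest of the paper.

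\section{Examples}\label{secex}
We describe some shielded potentials and check that the weight in Theorem \ref{main} is needed.

\begin{prop}\label{examples}
Let $u\in L^\infty(\R^d,\R)$.
\begin{enumerate}
\item If $u\geq0$, and $u\geq c>0$ on a ball, then $u$ is shielded.
\item If $u(x)=v(|x|)$, where $v\not\equiv0$ is continuous and changes sign finitely many times, then $u$ is shielded.
\item If $d\geq2$ and $u$ is continuous with bounded zero set, then $u$ is shielded.
\item If $\supp u\subset B(0,R)$, then $u+\tau\one_{\{R<|x|<R+\tau\}}$ is shielded for every $\tau>0$.
\item Let $u$ be shielded and take both signs on sets of positive measure. Let $\Omega\supset\overline D$ be a ball, $W=0$ and $f=\one_O$. There are $E\in\R$ and $T,c_1>0$ such that, for small $\varepsilon>0$,
\[
\int_{-T}^T\im\langle f,(H_t-E-i\varepsilon)^{-1}f\rangle\,dt\geq c_1\varepsilon^{-1/2}.
\]
\end{enumerate}
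\end{prop}

\begin{proof}
For (1), let $D$ be the given ball and $O$ a smaller concentric ball. In cases (2) and (3), after possibly replacing $u$ by $-u$, there is $r>0$ such that $u>0$ on $\{|x|=r\}$ and $u\geq0$ on $\{|x|\geq r\}$. In (3) this is because the complement of a ball is connected. We take $O=B(0,r)$ and, by continuity, a slightly larger ball for $D$. Item (4) is immediate.

For (5), let $\lambda(t)$ be the lowest eigenvalue of $H_t$. It is simple, so $\lambda(t)$ and the positive normalised eigenfunction $\psi_t$ are analytic in $t\in\R$. The form $\langle\varphi,u\varphi\rangle$ takes both signs on $L^2(\Omega)$, hence on $C_c^\infty(\Omega)$. Therefore $\lambda(t)\to-\infty$ as $t\to\pm\infty$, and $\lambda$ attains a maximum $E$ at some $t_0$. For $|t-t_0|\leq\varepsilon^{1/2}$ we have $\lambda(t)-E=O(\varepsilon)$. The integrand is non-negative everywhere, and for these $t$ it is at least
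\[
\frac{\varepsilon\,|\langle\psi_t,f\rangle|^2}{(\lambda(t)-E)^2+\varepsilon^2}\geq\frac{c_1}\varepsilon .
\]
The claim follows with $T=|t_0|+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
Replacing $(u,t)$ by $(-u,-t)$ if necessary, we assume \eqref{shield}. We also assume $\|f\|=1$. We call \emph{datum} a quadruple $(\Omega,W,z,f)$ as in the theorem. In this section constants may depend on $u,O,D,c,K,T$, but not on the datum. We define $H_t$ for complex $t$ by the same formula. Its domain $\mathcal D\subset H^1_0(\Omega)\cap H^2_{loc}(\Omega)$ does not depend on $t$.

\subsection{Positivity up to finite rank}
Fix $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline O$. Set
\[
b:=c+\|u\|_\infty,\qquad K_1:=2K+3T\|u\|_\infty+\|\nabla\chi\|_\infty^2 .
\]
For $\ell>0$, let $O_\ell$ be the union of the closed cubes of the grid $\ell\Z^d$ that meet $O$. Fix $\ell\leq1$ so small that
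\[
bK_1\ell^2\leq c/2,\qquad \chi=1\ \text{ on }O_\ell .
\]
Given a datum, let $X$ be the span of $f$ and of the indicator functions of these cubes, and let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $X$. Then $X\subset L^2(O_\ell)$, and $\dim X\leq\kappa$ for some $\kappa$ independent of the datum. The Poincar\'e inequality on each cube gives
\begin{equation}\label{poincare}
\|\varphi\|^2_{L^2(O)}\leq\|\Pi\varphi\|^2+\ell^2\|\nabla(\chi\varphi)\|^2,\qquad\varphi\in\mathcal D .
\end{equation}

\begin{prop}\label{garding}
Let $t\in\C$ with $|\re t|\leq3T$, and let $\varphi\in\mathcal D$ be such that $g:=(H_t-z)\varphi\in X$. Then
\[
\langle\varphi,u\varphi\rangle\geq\frac c2\|\varphi\|^2_{L^2(D)}-b\big(\|\Pi\varphi\|^2+|\re\langle\varphi,g\rangle|\big).
\]
\end{prop}

\begin{proof}
Since $\chi^2g=g$, integration by parts gives
\begin{align*}
\|\nabla(\chi\varphi)\|^2&=\re\langle\chi^2\varphi,-\Delta\varphi\rangle+\|\varphi\nabla\chi\|^2\\
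&=\re\langle\varphi,g\rangle-\int\chi^2\,(W+u\re t-\re z)\,|\varphi|^2+\|\varphi\nabla\chi\|^2\\
&\leq|\re\langle\varphi,g\rangle|+K_1\|\varphi\|^2_{L^2(D)} .
\end{align*}
By \eqref{poincare} and the choice of $\ell$,
\[
b\|\varphi\|^2_{L^2(O)}\leq b\big(\|\Pi\varphi\|^2+|\re\langle\varphi,g\rangle|\big)+\frac c2\|\varphi\|^2_{L^2(D)} .
\]
On the other hand \eqref{shield} implies $\langle\varphi,u\varphi\rangle\geq c\|\varphi\|^2_{L^2(D)}-b\|\varphi\|^2_{L^2(O)}$. The two inequalities together give the result.
\end{proof}

It is important that this estimate is uniform in $\im t$.

\subsection{A non-resonant imaginary coupling}

\begin{prop}\label{nondeg}
There is an integer $n\geq1$ with the following property. For every datum with $\im z\leq1/n$ there exists $\eta\in[1,n]$ such that
\begin{equation}\label{good}
\varphi\in\mathcal D,\quad g:=(H_{-i\eta}-z)\varphi\in X\quad\Longrightarrow\quad\|\Pi\varphi\|\leq n\|g\| .
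\end{equation}
\end{prop}

\begin{proof}
Suppose not. Then for each $n$ there is a datum $(\Omega_n,W_n,z_n,f_n)$, with $\im z_n\leq1/n$, for which \eqref{good} fails for every $\eta\in[1,n]$. Let $X_n,\Pi_n$ be the corresponding spaces and projections. Along a subsequence, $z_n\to E\in\R$ and $W_n\to W$ weakly-$*$ in $L^\infty(D)$.

\medskip\noindent\textbf{Step 1: A local solution for every $\eta$.}
Fix $\eta\geq1$. For $n\geq\eta$ we have functions $\varphi_n$ and $g_n\in X_n$ with
\[
(-\Delta_{\Omega_n}+W_n-i\eta u-z_n)\varphi_n=g_n,\qquad\|\Pi_n\varphi_n\|=1,\qquad\|g_n\|\leq1/n .
\]
In particular $|\langle\varphi_n,g_n\rangle|=|\langle\Pi_n\varphi_n,g_n\rangle|\leq1$. Taking the imaginary part of this scalar product, we find
\[
\eta\langle\varphi_n,u\varphi_n\rangle+\im z_n\,\|\varphi_n\|^2\leq1,
\]
so $\langle\varphi_n,u\varphi_n\rangle\leq1$. Proposition \ref{garding} then gives $\|\varphi_n\|^2_{L^2(D)}\leq2(1+2b)/c$. Moreover $\|\varphi_n\|_{L^2(O_\ell)}\geq\|\Pi_n\varphi_n\|=1$.

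By the equation, $\Delta\varphi_n$ is bounded in $L^2(D)$. Hence a further subsequence converges strongly in $L^2_{loc}(D)$, and we can pass to the limit in $W_n\varphi_n$ in the sense of distributions. Since $O_\ell$ is a compact subset of $D$, the limit $\phi_\eta\in H^2_{loc}(D)$ satisfies
\begin{equation}\label{limit}
\begin{gathered}
(-\Delta+W-E-i\eta u)\phi_\eta=0\quad\text{in }D,\\
\|\phi_\eta\|_{L^2(O_\ell)}\geq1,\qquad\|\phi_\eta\|^2_{L^2(D)}\leq2(1+2b)/c .
\end{gathered}
\end{equation}
Note that $W$ and $E$ do not depend on $\eta$.

\medskip\noindent\textbf{Step 2: Decay in the shell.}
Let $\zeta\in C_c^\infty(D\setminus\overline O)$ be real. Testing \eqref{limit} with $\zeta^2\overline{\phi_\eta}$ gives
\[
\int\zeta^2|\nabla\phi_\eta|^2+2\int\zeta\,\overline{\phi_\eta}\,\nabla\zeta\cdot\nabla\phi_\eta+\int\zeta^2(W-E-i\eta u)|\phi_\eta|^2=0 .
\]
We take the real part, and then the imaginary part, using $u\geq c$ on $\supp\zeta$. This yields
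\[
\|\zeta\nabla\phi_\eta\|\leq C_\zeta\|\phi_\eta\|_{L^2(\supp\zeta)},\qquad
\|\zeta\phi_\eta\|\leq C_\zeta\,\eta^{-1/2}\|\phi_\eta\|_{L^2(\supp\zeta)},
\]
with $C_\zeta$ independent of $\eta$. We iterate with nested cut-offs, starting from the bound in $L^2(D)$. For every compact set $\Sigma\subset D\setminus\overline O$ and every $k$, we obtain
\begin{equation}\label{decay}
\|\phi_\eta\|_{L^2(\Sigma)}+\|\nabla\phi_\eta\|_{L^2(\Sigma)}=O(\eta^{-k}),\qquad\eta\to\infty .
\end{equation}

\medskip\noindent\textbf{Step 3: The contradiction.}
Let $B\supset\overline D$ be an open ball, and set $A=-\Delta_B+W\one_D-E$ and $v=u\one_D$. The function $\chi\phi_\eta$ belongs to the domain of $A$, has norm at least $1$, and satisfies
\[
(A-i\eta v)(\chi\phi_\eta)=-2\nabla\chi\cdot\nabla\phi_\eta-(\Delta\chi)\phi_\eta .
\]
By \eqref{decay} with $\Sigma=\supp\nabla\chi$, the right-hand side is $O(\eta^{-k})$ in $L^2(B)$ for every $k$. But $v\geq c$ on the non-empty open set $D\setminus\overline O$, so by Proposition \ref{pencil} the inverse of $A-i\eta v$ exists for large $\eta$ and its norm grows at most polynomially. This is a contradiction.
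\end{proof}

\subsection{The contour argument}
Let $n$ be given by Proposition \ref{nondeg}. If $\im z>1/n$, the resolvent is bounded by $n$ for real $t$, and \eqref{weighted} holds with all $t_i=0$. So we assume $\im z\leq1/n$, and set
\[
\eta_1:=n+1,\qquad\gamma:=1+2b\eta_1,\qquad\mathcal R_-:=\{t\in\C;\ |\re t|\leq3T,\ -\eta_1\leq\im t\leq0\}.
\]

\medskip\noindent\textbf{Step 1: An absorbing term of finite rank.}
We claim that
\[
L(t):=H_t-z-i\gamma\Pi:\ \mathcal D\to L^2(\Omega)
\]
is invertible for $t\in\mathcal R_-$, and that $G(t):=\Pi L(t)^{-1}|_X$ satisfies
\begin{equation}\label{G}
\|G(t)\|\leq1,\qquad t\in\mathcal R_- .
\end{equation}
Write $\eta=-\im t$ and $u=u_+-u_-$. Then
\[
L(t)=\big(H_{\re t}-z-i\eta u_+\big)+i\eta u_--i\gamma\Pi .
\]
The operator in parentheses is invertible, since it is a bounded perturbation of a self-adjoint operator and its imaginary part is at most $-\im z<0$. The function $u_-$ vanishes outside $O$, so the last two terms are compact from $\mathcal D$ to $L^2(\Omega)$. Thus $L(t)$ is Fredholm of index zero.

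Now let $L(t)\varphi=h\in X$. Taking the imaginary part of $\langle\varphi,h\rangle$ we get
\[
\im z\,\|\varphi\|^2+\eta\langle\varphi,u\varphi\rangle+\gamma\|\Pi\varphi\|^2\leq\|\Pi\varphi\|\,\|h\| .
\]
Proposition \ref{garding} applies with $g=h+i\gamma\Pi\varphi\in X$, and $\re\langle\varphi,g\rangle=\re\langle\Pi\varphi,h\rangle$. Hence
\[
\im z\,\|\varphi\|^2+(\gamma-b\eta)\|\Pi\varphi\|^2\leq(1+b\eta)\|\Pi\varphi\|\,\|h\| .
\]
We have $\gamma-b\eta\geq1+b\eta$. Therefore $h=0$ implies $\varphi=0$, and in general $\|\Pi\varphi\|\leq\|h\|$. This proves the claim. In particular $G$ is holomorphic in a neighbourhood of $\mathcal R_-$, which may depend on the datum.

\medskip\noindent\textbf{Step 2: The determinant.}
Set
\[
Q(t):=\mathrm{Id}_X+i\gamma G(t),\qquad a(t):=\det Q(t).
\]
For $h\in X$ and $\varphi=L(t)^{-1}h$ we have
\begin{equation}\label{Q}
(H_t-z)\varphi=Q(t)h,\qquad\Pi\varphi=G(t)h,\qquad h=Q(t)h-i\gamma\Pi\varphi .
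\end{equation}
The function $a$ has the following three properties.

(i) By \eqref{G}, $|a|\leq(1+\gamma)^\kappa$ on $\mathcal R_-$.

(ii) Let $\eta\in[1,n]$ be given by Proposition \ref{nondeg}. By \eqref{good} and \eqref{Q}, we have $\|h\|\leq(1+\gamma n)\|Q(-i\eta)h\|$ for all $h\in X$. Hence $|a(-i\eta)|\geq(1+\gamma n)^{-\kappa}$.

(iii) For $t\in[-3T,3T]$, let $M(t):=\Pi(H_t-z)^{-1}|_X$, so that $\im M(t)\geq0$. By \eqref{Q},
\begin{equation}\label{M}
G(t)=M(t)Q(t),\qquad(\mathrm{Id}_X-i\gamma M(t))\,Q(t)=\mathrm{Id}_X .
\end{equation}
Thus $Q(t)$ is invertible and $\re Q(t)^{-1}=\mathrm{Id}_X+\gamma\im M(t)\geq\mathrm{Id}_X$. The eigenvalues of $Q(t)$ therefore lie in the open right half-plane. Using the principal logarithm, put $\theta(t):=\im\tr\log Q(t)$. This function is smooth, and on $[-3T,3T]$ we have $a=|a|e^{i\theta}\neq0$ and $|\theta|\leq\kappa\pi/2$.

These are the hypotheses of Proposition \ref{argument}. We obtain $m,k\geq1$ and $c_0>0$, independent of the datum, and a monic polynomial $P$ of degree $m'\leq m$, positive on $\R$, such that
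\begin{equation}\label{lower}
|a(t)|\geq c_0|P(t)|\,|\im t|^k\qquad\text{for }|\re t|\leq2T,\ -1\leq\im t<0 .
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
The function
\[
F(t):=\langle f,G(t)Q(t)^{-1}f\rangle
\]
is meromorphic near $\mathcal R_-$ and has no pole on $[-3T,3T]$. On this segment, \eqref{M} and $f\in X$ give $F(t)=\langle f,(H_t-z)^{-1}f\rangle$, so that $\im F(t)\geq0$.

Wherever $a\neq0$ in $\mathcal R_-$, we have $\|Q^{-1}\|\leq(1+\gamma)^{\kappa-1}/|a|$. By \eqref{G} and \eqref{lower}, $PF$ is therefore holomorphic in the rectangle $|\re t|<2T$, $-1<\im t<0$, where it satisfies
\[
|P(t)F(t)|\leq C|\im t|^{-k}.
\]
Integrating $k+1$ times from the point $-i/2$, we get a holomorphic function $\Psi$ in this rectangle with $\Psi^{(k+1)}=PF$ and $|\Psi|\leq C$. Fix $\zeta\in C_c^\infty((-2T,2T))$, non-negative and equal to $1$ on $[-T,T]$. Integration by parts gives
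\[
\Big|\int\zeta(t)P(t)F(t)\,dt\Big|=\lim_{y\downarrow0}\Big|\int\zeta^{(k+1)}(t)\,\Psi(t-iy)\,dt\Big|\leq C .
\]
Since $\zeta$, $P$ and $\im F$ are non-negative on the real segment, taking the imaginary part yields
\[
\int_{-T}^TP(t)\im F(t)\,dt\leq C .
\]
Let $t_1,\dots,t_{m'}$ be the real parts of the zeros of $P$, and put $t_i=0$ for $m'<i\leq m$. Then $\prod_i|t-t_i|\leq T^mP(t)$ on $[-T,T]$. This proves \eqref{weighted} and Theorem \ref{main}.\qed

\section{Proof of Theorems \ref{wegner} and \ref{holder}}\label{seccons}
We first pass from Lebesgue measure to an arbitrary law.

\begin{lemma}\label{law}
Let $u,K,T,\Omega,W$ be as in Theorem \ref{main}, and assume $\supp\nu\subset[-T,T]$. There are $m$ and $C$, independent of $\Omega$ and $W$, such that for $|E|\leq K$, $0<\varepsilon\leq\delta\leq1$ and every unit vector $f\in L^2(O)$,
\[
\int\langle f,\one_{[E-\varepsilon,E+\varepsilon]}(H_t)f\rangle\,d\nu(t)\leq C\big(s(\delta)+\delta^{-m}s(\varepsilon)\big).
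\]
\end{lemma}

\begin{proof}
Let $R_t=(H_t-E-i\varepsilon)^{-1}$ and
\[
w(t):=\varepsilon\im\langle f,R_tf\rangle=\varepsilon^2\|R_tf\|^2\in[0,1].
\]
By the spectral theorem, the integrand in the statement is at most $2w(t)$. Theorem \ref{main}, applied with $T+1$ in place of $T$, provides $p(t)=\prod_{i=1}^m|t-t_i|$ such that
\[
\int_{-T-1}^{T+1}p(t)w(t)\,dt\leq C\varepsilon .
\]
The set $Z$ of points at distance less than $2\delta$ from one of the $t_i$ satisfies $\nu(Z)\leq4m\,s(\delta)$.

Let $t\in[-T,T]\setminus Z$ and $|t'-t|\leq\varepsilon$. Then $p(t')\geq\delta^m$. Also, the identity $R_t=R_{t'}+(t'-t)R_tuR_{t'}$ and the bound $\|R_t\|\leq1/\varepsilon$ give $w(t)\leq(1+\|u\|_\infty)^2w(t')$. Consequently
\[
w(t)\leq\frac C{\varepsilon\delta^m}\int_{t-\varepsilon}^{t+\varepsilon}p(t')w(t')\,dt' .
\]
By Fubini's theorem,
\[
\int w\,d\nu\leq\nu(Z)+\frac{Cs(\varepsilon)}{\varepsilon\delta^m}\int_{-T-1}^{T+1}p(t')w(t')\,dt'\leq C\big(s(\delta)+\delta^{-m}s(\varepsilon)\big).\qedhere
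\]
\end{proof}

To recover the trace from these matrix elements, we use the scale-free unique continuation principle of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c.

\begin{thm}[{\cite[Section 2]{NTTV}}]
There is a constant $N_d$ with the following property. Let $L/G$ be an odd positive integer, divide $\Lambda_L$ into cubes of side $G$, and choose in each of them a ball of radius $r<G/2$. Let $S$ be the union of these balls. If $V\in L^\infty(\R^d,\R)$, $E\geq0$, and $\psi$ is in the range of $\one_{(-\infty,E]}(-\Delta_{\Lambda_L}+V)$, then
\[
\|\psi\|^2_{L^2(S)}\geq(r/G)^{N_d(1+G^{4/3}\|V\|_\infty^{2/3}+G\sqrt E)}\,\|\psi\|^2 .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{wegner}]
Choose $T\geq1$ with $\supp\nu\subset[-T,T]$, and put
\[
K:=E_0+1+\|V_0\|_\infty+T\Big\|\sum_j|u(\cdot-j)|\Big\|_\infty .
\]
Choose $L_0$ such that $\overline D+[-1,1]^d\subset\Lambda_{L_0}$. For $L\geq L_0$ there is $G\in[L_0,3L_0]$ such that $L/G$ is an odd integer. Divide $\Lambda_L$ into cubes of side $G$. For each cube, choose $j\in\Z^d$ at distance at most $1$ from its centre in the maximum norm. Then $\overline D+j$ lies in the interior of this cube. Let $\mathcal J$ be the set of chosen sites, so that $\#\mathcal J\leq L^d$.

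Fix an open cube $q\subset O$. By the theorem just quoted there is $c_1>0$, independent of $L$ and of $\omega\in[-T,T]^{\Z^d}$, such that every eigenfunction $\psi$ of $H_{\omega,L}$ with eigenvalue at most $E_0+1$ satisfies
\[
c_1\|\psi\|^2\leq\sum_{j\in\mathcal J}\|\psi\|^2_{L^2(q+j)} .
\]
Such a function also satisfies $\|\nabla\psi\|^2\leq K\|\psi\|^2$. Divide $q$ into equal cubes of side $\ell'$ with $K\ell'^2\leq c_1/2$, and let $f_1,\dots,f_J\in L^2(O)$ be their normalised indicator functions. The cubes $q+j$, $j\in\mathcal J$, are disjoint, so the Poincar\'e inequality gives
\[
\frac{c_1}2\|\psi\|^2\leq\sum_{j\in\mathcal J}\sum_{l=1}^J|\langle f_l(\cdot-j),\psi\rangle|^2 .
\]
Let $I=[E-\varepsilon,E+\varepsilon]$. Summing over an orthonormal basis of eigenfunctions with eigenvalues in $I$, we get
\[
\tr\one_I(H_{\omega,L})\leq\frac2{c_1}\sum_{j\in\mathcal J}\sum_{l=1}^J\big\langle f_l(\cdot-j),\one_I(H_{\omega,L})f_l(\cdot-j)\big\rangle .
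\]
In the term of index $(j,l)$ we integrate first with respect to $\omega_j$. After translating by $-j$, Lemma \ref{law} applies with $\Omega=\Lambda_L-j$, and with $W$ the translate of $V_0+\sum_{i\neq j}\omega_iu(\cdot-i)$. Its bound does not depend on the other coupling constants, and \eqref{W} follows. The choice $\delta=\varepsilon^{\beta/(\beta+m)}$ gives \eqref{WH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By \eqref{ids} and \eqref{W}, the measure $dN$ satisfies
\[
dN\big((E-\varepsilon,E+\varepsilon)\big)\leq C\big(s(\delta)+\delta^{-m}s(\varepsilon)\big),\qquad|E|\leq E_0,\quad 0<\varepsilon\leq\delta\leq1 .
\]
If $\nu$ has no atoms, then $s(\varepsilon)\to0$ as $\varepsilon\to0$. Letting first $\varepsilon\to0$ and then $\delta\to0$, we get $dN(\{E\})=0$. H\"older continuity follows by passing to the limit in \eqref{WH} in the same way.
\end{proof}

\section{Pencils with an indefinite weight}
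In Section \ref{secmain} we used a resolvent bound for one fixed operator on a ball. It is an instance of the finite order growth of resolvents of definitizable operators \cite{La}. We derive it from the following theorem of Pontryagin.

\begin{thm}[{\cite{Po}, see also \cite[Chapter IX]{Bo}}]
Let $J$ be a bounded invertible self-adjoint operator on a Hilbert space $\mathcal H$, whose negative spectral subspace has finite dimension $\kappa_0$. Set $[x,y]=\langle x,Jy\rangle_{\mathcal H}$. If $S$ is bounded and $[Sx,y]=[x,Sy]$ for all $x,y$, then $S$ has an invariant subspace of dimension $\kappa_0$ on which $[x,x]\leq0$.
\end{thm}

\begin{prop}\label{pencil}
Let $B$ be an open ball, let $V,v\in L^\infty(B,\R)$, and set $A=-\Delta_B+V$. Assume that $v\neq0$ a.e. on a non-empty open subset of $B$. Then there are $C$ and $k$ such that, for all large $\eta>0$, the operator $A-i\eta v$ is invertible and $\|(A-i\eta v)^{-1}\|\leq C\eta^k$.
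\end{prop}

\begin{proof}
We first show that $A+tv$ is invertible for some real $t$. Suppose that $(A+\tau_lv)\psi_l=0$ with $\psi_l\neq0$, for distinct points $\tau_1,\dots,\tau_r$ of the open lower half-plane. Then
\[
\langle\psi_j,A\psi_l\rangle=-\tau_l\langle\psi_j,v\psi_l\rangle=-\overline{\tau_j}\,\langle\psi_j,v\psi_l\rangle .
\]
Since $\tau_l\neq\overline{\tau_j}$, all these numbers vanish. So the quadratic form of $A$ vanishes on the span of the $\psi_l$, and the dimension of this span is at most the number of non-positive eigenvalues of $A$, counted with multiplicity.

Let $U=\{v\neq0\}$. By unique continuation from open sets \cite[Theorem XIII.63]{RS}, no $\psi_l$ vanishes a.e. on $U$. If $\psi\in H^2_{loc}(B)$ vanishes a.e. on $U$, then so does $\Delta\psi$, by two applications of \cite[Lemma 7.7]{GT}. Therefore a relation $\sum c_l\psi_l=0$ on $U$ implies $\sum c_l\tau_l\psi_l=0$ on $U$, and by iteration $\sum c_l\tau_l^j\psi_l=0$ on $U$ for all $j\geq0$. Inverting a Vandermonde matrix, we find that all $c_l$ vanish. Thus the $\psi_l$ are linearly independent, and $r$ is bounded.

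Since $A$ has compact resolvent, it follows that $A+tv$ is invertible for some $t\in\C$. By the analytic Fredholm theorem it is invertible outside a discrete set. We fix $t_0\in\R$ such that $A_1:=A+t_0v$ is invertible.

Let $\mathcal H=H^1_0(B)$ with the Dirichlet scalar product, and let $[x,y]=\langle x,Jy\rangle_{\mathcal H}$ be the form of $A_1$. Then $J$ is self-adjoint, invertible, and a compact perturbation of the identity. The operator $S:=A_1^{-1}v$ is bounded on $\mathcal H$, and $[x,Sy]=\langle x,vy\rangle=[Sx,y]$. Let $Y$ be the invariant subspace given by Pontryagin's theorem. For a polynomial $p$, write $p^*(\lambda)=\overline{p(\bar\lambda)}$, and choose $p\neq0$ such that $p^*(S)$ vanishes on $Y$. For every $x$, the vector $p(S)x$ is $[\cdot,\cdot]$-orthogonal to $Y$. It follows that
\[
[p(S)x,p(S)x]\geq0 .
\]
Indeed, otherwise $Y+\C\,p(S)x$ would be a non-positive subspace of dimension $\kappa_0+1$, which is impossible.

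Put $q=p^*p$, a nonzero polynomial with real coefficients. We have shown that $\Gamma:=Jq(S)$ is non-negative on $\mathcal H$. Moreover $\Gamma S$ is self-adjoint. Let $|\lambda|\leq1$, $\lambda\notin\R$, and $(S-\lambda)x=y$. Taking the imaginary part of $\langle x,\Gamma y\rangle_{\mathcal H}$ gives
\[
|\im\lambda|\,\|\Gamma^{1/2}x\|_{\mathcal H}\leq\|\Gamma^{1/2}y\|_{\mathcal H},
\qquad\text{hence}\qquad
\|q(S)x\|_{\mathcal H}\leq C\frac{\|y\|_{\mathcal H}}{|\im\lambda|}.
\]
Polynomial division gives $\|q(S)x-q(\lambda)x\|_{\mathcal H}\leq C\|y\|_{\mathcal H}$. Therefore
\begin{equation}\label{growth}
|q(\lambda)|\,|\im\lambda|\,\|x\|_{\mathcal H}\leq C\|y\|_{\mathcal H}.
\end{equation}
Finally, the equation $(A-i\eta v)x=g$ can be written as $(S-\lambda)x=-\lambda A_1^{-1}g$ with $\lambda=(t_0+i\eta)^{-1}$. For large $\eta$, both $|\lambda|$ and $|\im\lambda|$ are comparable to $1/\eta$, and $|q(\lambda)|\geq C^{-1}\eta^{-\deg q}$. So \eqref{growth} gives $\|x\|\leq C\eta^{\deg q}\|g\|$. As $A-i\eta v$ is Fredholm of index zero, this proves the proposition.
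\end{proof}

\section{Holomorphic functions with bounded argument}
A bounded holomorphic function which is not small at an interior point can still have arbitrarily many zeros near the boundary. We show that this cannot happen near a segment on which its argument is bounded.

\begin{prop}\label{argument}
Let $T,C_1\geq1$ and $\eta_1\geq2$. There are integers $m,k\geq1$ and a constant $c_0>0$ with the following property. Let $a$ be holomorphic near $\mathcal R_-=\{|\re t|\leq3T,\ -\eta_1\leq\im t\leq0\}$, and assume that
\begin{enumerate}
\item[(i)] $|a|\leq C_1$ on $\mathcal R_-$;
\item[(ii)] $|a(-i\eta)|\geq1/C_1$ for some $\eta\in[1,\eta_1-1]$;
\item[(iii)] $a=|a|e^{i\theta}\neq0$ on $[-3T,3T]$, where $\theta$ is real, smooth, and $|\theta|\leq C_1$.
\end{enumerate}
Then there is a monic polynomial $P$ of degree at most $m$, positive on $\R$, such that
\[
|a(t)|\geq c_0|P(t)|\,|\im t|^k\qquad\text{for }|\re t|\leq2T,\ -1\leq\im t<0 .
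\]
\end{prop}

\begin{proof}
All constants depend only on $T,C_1,\eta_1$. For $\im t<0$ set
\[
h(t):=\frac1\pi\int_{-3T}^{3T}\frac{\theta(x)}{t-x}\,dx .
\]
This function extends continuously to $(-3T,3T)$, where $\im h=\theta$. Estimating the integral directly, we get
\begin{equation}\label{h}
|h(t)|\leq C\big(1+\big|\log|\im t|\big|\big),\qquad t\in\mathcal R_-\setminus\R .
\end{equation}
The function $\Phi:=ae^{-h}$ is real and positive on $(-3T,3T)$. By Schwarz reflection, it extends holomorphically to the open rectangle $\mathcal R=\{|\re t|<3T,\ |\im t|<\eta_1\}$. By (i), (ii) and \eqref{h},
\begin{equation}\label{family}
\log|\Phi(t)|\leq C_2\big(1+\big|\log|\im t|\big|\big)\ \text{ on }\mathcal R\setminus\R,\qquad
\max_{1\leq\eta\leq\eta_1-1}|\Phi(-i\eta)|\geq\frac1{C_2}.
\end{equation}

Let $\mathcal F$ be the set of all holomorphic functions on $\mathcal R$ satisfying \eqref{family}. The majorant in \eqref{family} is integrable over $\mathcal R$, so the sub-mean value inequality shows that $\mathcal F$ is locally bounded. It is also closed under locally uniform convergence. By Montel's theorem $\mathcal F$ is compact, and it does not contain the zero function.

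For each $\Phi_0\in\mathcal F$, choose a closed rectangle $\mathcal R'\subset\mathcal R$ that is symmetric about the real axis, contains $\{|\re t|\leq2T,\ |\im t|\leq1\}$, and has no zero of $\Phi_0$ on its boundary. Functions close to $\Phi_0$ are uniformly bounded away from zero on $\partial\mathcal R'$, and by Rouch\'e's theorem they have as many zeros in $\mathcal R'$ as $\Phi_0$. By compactness there are $m\geq1$ and $c_1>0$ such that every element of $\mathcal F$ admits a rectangle $\mathcal R'$ of this kind in which it has at most $m$ zeros, and on whose boundary its modulus is at least $c_1$.

We apply this to $\Phi$, and let $P$ be the monic polynomial whose zeros are those of $\Phi$ in $\mathcal R'$, with multiplicity. These zeros are non-real and come in conjugate pairs, so $P>0$ on $\R$. The function $P/\Phi$ is holomorphic near $\mathcal R'$, and the maximum principle gives
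\[
|\Phi|\geq c_1(\operatorname{diam}\mathcal R)^{-m}|P|\quad\text{on }\mathcal R' .
\]
Finally $a=\Phi e^h$, and by \eqref{h} there is an integer $k\geq1$ such that $|e^{h(t)}|\geq C^{-1}|\im t|^k$ for $t\in\mathcal R_-$ with $-1\leq\im t<0$. The proposition follows.
\end{proof}

\end{document}
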